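\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\algA}{\mathbf{A}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\lo}{{-}}
\newcommand{\hi}{{+}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Undecidability of totally symmetric terms in finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deciding, from the tables of its basic operations, whether a finite algebra has totally symmetric terms of all arities. This condition, known as width one, says that arc consistency solves every constraint satisfaction problem compatible with the algebra. We show that the problem is undecidable. It is $\Pi^0_1$-complete already for idempotent algebras on a fixed set of eleven elements that generate congruence distributive varieties and have symmetric terms of all arities.

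It follows that the arity one needs to check has no computable bound in terms of the size of the algebra and the arities of its basic operations. In contrast, there is a polynomial bound for idempotent algebras with a cube term.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing the finite algebras (with finitely many basic operations) that have totally symmetric terms of all arities. An operation is totally symmetric if its value depends only on the set of its arguments. By results of Feder and Vardi~\cite{FV} and of Dalmau and Pearson~\cite{DP}, these operations characterize the constraint satisfaction problems of \emph{width one}. These are the problems solved by arc consistency, the most basic of the constraint propagation algorithms.

Can an algorithm recognize width one? If the input is a relational structure, it can. For relations of arity at most $r$ on a set $A$, one totally symmetric polymorphism of arity $r|A|$ yields all the others~\cite{FV,DP}; see~\cite{CL} for the complexity of the test. An algebra has compatible relations of every arity, so for algebras this argument gives no bound. Each arity can be tested separately, but there are infinitely many of them.

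Several other conditions that involve infinitely many arities have been reduced to a finite test. This is so for bounded width~\cite{BK,KKVW}, for near unanimity terms~\cite{Mar09}, for cube terms~\cite{MMM,KZ}, and for absorption in idempotent algebras~\cite{BKaz}. Carvalho and Krokhin~\cite{CK} asked for such a test for symmetric terms. For totally symmetric terms we know of no earlier algorithm or undecidability result.

We show that there is no algorithm (Theorem~\ref{thmMain}). Idempotence, which makes many Maltsev conditions easy to test~\cite{FrV}, does not help, and neither does fixing the universe: all our algebras are idempotent and live on the same eleven elements. They also generate congruence distributive varieties and have symmetric terms of all arities. Hence it is undecidable whether arc consistency suffices even when linear programming is known to suffice (Corollary~\ref{corCSP}). Congruence distributivity cannot be replaced by a cube term, because for idempotent algebras with a cube term the problem is decidable (Corollary~\ref{corCube}).

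Our algebras pass from a solution in $n-1$ variables to a solution in $n$ variables by running a counter machine on $n$ tokens. The main obstacle is that a term may repeat or omit variables, and so it may pretend to move a token that is not there. To prevent this, every move must present a solution in $n-1$ variables as a certificate for all the tokens that stay put. At the first $n$ for which there is no solution, no certificate covers all $n$ tokens. Each move must then pick exactly one token, and the simulation is faithful.

Two ingredients come from earlier work. The first is the simulation of counter machines in powers of a finite algebra. Mar\'oti~\cite{Mar07}, building on work of McKenzie, used it for terms that are near unanimity on a part of the algebra, and Moore~\cite{Moore} used it for finite degree. The second is an example in Brady's notes~\cite[Section~1.6]{Brady}: a clone of width one on $\{\lo,0,\hi\}$ with no finitely generated subclone of width one. Our lattice extends this three-element chain, and the relation in Lemma~\ref{lemBounded} extends the relations used in that example. We also use a symmetric operation on the same chain that is due to Kun (see~\cite{CK,Brady19}). Finally, Larrauri~\cite{Lar} proved that solvability by linear programming and several related properties are undecidable for promise templates. Those results concern pairs of relational structures, for which width one remains decidable.

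\section{Preliminaries}

For the basic notions of universal algebra we refer to~\cite{BS}. All algebras will be finite and have finitely many basic operations. We say ``term'' for ``term operation'' and put $[n]=\{1,\dots,n\}$.

Tuples are printed in bold. The $j$-th entry of $\vect u$ is $\vect u(j)$, and $a^n$ is the $n$-tuple with all entries equal to $a$. Operations and inequalities apply to tuples entry by entry. When we compute $f(\vect v_1,\dots,\vect v_m)$, we call $(\vect v_1(j),\dots,\vect v_m(j))$ the $j$-th \emph{row}. A relation is \emph{compatible} with $\algA$ if it is a subuniverse of a power of $\algA$.

An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$. It is \emph{symmetric} if permuting its arguments does not change its value, and \emph{totally symmetric} if
\[
f(x_1,\dots,x_n)=f(y_1,\dots,y_n)\quad\text{whenever}\quad\{x_1,\dots,x_n\}=\{y_1,\dots,y_n\}.
\]
By identifying variables in a totally symmetric term we get totally symmetric terms of all smaller arities.

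\begin{theorem}[\cite{FV,DP}]\label{thmWidth}
Let $\Gamma$ be a finite set of relations on a finite set. Arc consistency solves $\operatorname{CSP}(\Gamma)$ if and only if $\Gamma$ is preserved by totally symmetric operations of all arities.
\end{theorem}

\begin{observation}\label{obsWidth}
An algebra $\algA$ has totally symmetric terms of all arities if and only if arc consistency solves $\operatorname{CSP}(\Gamma)$ for every finite set $\Gamma$ of relations compatible with $\algA$.
\end{observation}
\begin{proof}
Terms preserve compatible relations, which gives one direction. For the other, note that the $n$-ary terms form a compatible relation of arity $|A|^n$. An $n$-ary operation that preserves this relation is itself a term, as we see by applying it to the projections.
\end{proof}

A \emph{counter machine} $M$ has two counters $\pa,\pb$ and states $2,3,\dots,K$, where $K\geq2$. (It will be convenient not to use $0$ and $1$ as states.) Each state carries at most one instruction, of one of the following forms, where $r\in\{\pa,\pb\}$:
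\begin{itemize}
\item add one to $r$ and go to the state $q'$;
\item if $r$ is positive, subtract one from it and go to $q'$; otherwise go to $q''$.
\end{itemize}
A \emph{configuration} $(q,m_\pa,m_\pb)$ consists of a state and the values of the counters. The \emph{run} of $M$ starts in $(2,0,0)$ and stops if it reaches a state with no instruction. The run is \emph{bounded} if it visits only finitely many configurations.

\begin{proposition}\label{propMinsky}
From a Turing machine $T$ one can compute a counter machine whose run is unbounded if and only if $T$ does not halt on the empty input.
\end{proposition}
\begin{proof}
We use Minsky's simulations~\cite[Chapters~11 and~14]{Minsky}. Simulate $T$ by a register machine, and add a register that counts its steps. Then simulate this machine with two counters, storing the register values $r_1,r_2,r_3,\dots$ as the number $2^{r_1}3^{r_2}5^{r_3}\cdots$. If $T$ halts, the run is finite. Otherwise the stored number is unbounded.
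\end{proof}

The rest of this section is needed only in Section~\ref{secCube}. A \emph{cube term} of dimension $k$ is a term that, for all $x\neq y$, returns $x^k$ when applied to the $2^k-1$ other members of $\{x,y\}^k$, listed in a fixed order. An idempotent term $w$ of arity at least three is a \emph{weak near unanimity} term if $w(x,\dots,x,y,x,\dots,x)$ does not depend on the position of $y$. It is a \emph{near unanimity} term if this value is always $x$.

\begin{theorem}\label{thmKnown}
Let $\algA$ be a finite idempotent algebra, let $\mathcal V$ be the variety it generates, and let $k\geq3$.
\begin{enumerate}[(a)]
\item If $\algA$ has weak near unanimity terms $v,w$ of arities $3$ and $4$ with $v(y,x,x)=w(y,x,x,x)$, then $\mathcal V$ is congruence meet semidistributive~\cite{KKVW}.
\item If $\algA$ has a cube term of dimension $k$, then $\mathcal V$ is congruence modular. If $\mathcal V$ is moreover congruence distributive, then $\algA$ has a $k$-ary near unanimity term~\cite{BIMMVW}.
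\item If $\algA$ has a $k$-ary near unanimity term, then every operation that preserves all subuniverses of $\algA^{k-1}$ is a term of $\algA$~\cite{BP}.
\item If $\algA$ has a cube term and its basic operations have arity at most $m$, then it has a cube term of dimension $m|A|^3$~\cite{KZ}.
\end{enumerate}
\end{theorem}

\section{General results on balanced operations}\label{secBalanced}

Let $P=\{\pa,\pb,\pc,\ps\}$. We call the members of $P$ \emph{places}. Take a disjoint copy $\overline P=\{\overline p\colon p\in P\}$. Until the end of Section~\ref{secUndec}, our universe will be the eleven-element set
\[
A=\{\lo,0,\hi\}\cup P\cup\overline P .
\]
We order it by
\[
\lo\;<\;p\;<\;0\;<\;\overline{p'}\;<\;\hi\qquad(p,p'\in P),
\]
with $P$ and $\overline P$ being antichains. This makes $A$ a lattice. The bar extends to an order reversing involution of $A$ that swaps $\lo$ and $\hi$ and whose only fixed point is $0$. We call $\lo$ and $\hi$ the \emph{poles}, and we write $H=\{\lo,0\}\cup P$ for the lower half of $A$.

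\begin{definition}
An operation $f$ on $A$ is \emph{balanced} if it is idempotent, monotone, and satisfies $f(\overline{\vect x})=\overline{f(\vect x)}$. A tuple $\vect u\in A^n$ is \emph{coherent} if $\vect u(i)\leq\overline{\vect u(j)}$ for all $i\neq j$. The \emph{unit tuple} $\vect e_j\in A^n$ has $\hi$ in the $j$-th entry and $\lo$ elsewhere.
\end{definition}

Compositions of balanced operations are balanced, and balanced operations send coherent tuples to coherent tuples. A coherent tuple that has an entry $\hi$ is a unit tuple.

We will define most of our operations by giving a lower estimate with values in $H$. The next lemma turns such an estimate into a balanced operation.

\begin{lemma}\label{lemLift}
Let $g\colon A^m\to H$ be monotone and such that $g(x,\dots,x)=x\wedge0$ for all $x\in A$. For $\vect x\in A^m$ put $\alpha=g(\vect x)$ and $\beta=g(\overline{\vect x})$, and define $\widehat g(\vect x)$ by the table
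\[
\begin{array}{c|ccc}
 & \beta=\lo & \beta\in P & \beta=0\\ \hline
\alpha=\lo & \vect x(1) & \lo & \lo\\
\alpha\in P & \hi & 0 & \alpha\\
\alpha=0 & \hi & \overline\beta & 0
\end{array}
\]
Then $\widehat g$ is balanced and $\widehat g(\vect x)\geq g(\vect x)$ for all $\vect x$.
\end{lemma}
\begin{proof}
The inequality is visible in the table. Replacing $\vect x$ by $\overline{\vect x}$ exchanges $\alpha$ and $\beta$, and this replaces each value in the table by its bar. If $\vect x=x^m$ with $x\in H$, then $(\alpha,\beta)=(x,0)$ and $\widehat g(\vect x)=x$. The remaining constant tuples are the bars of these, so $\widehat g$ is idempotent.

To prove monotonicity, let $\vect x\leq\vect x'$ and let $\alpha',\beta'$ be the values for $\vect x'$. Then $\alpha\leq\alpha'$ and $\beta\geq\beta'$. If $(\alpha,\beta)=(\lo,\lo)$, then $\beta'=\lo$, so $\widehat g(\vect x')$ is $\vect x'(1)$ or $\hi$. In both cases it is at least $\vect x(1)=\widehat g(\vect x)$. The case $(\alpha',\beta')=(\lo,\lo)$ is dual. In the remaining case none of the pairs $(\alpha,\beta)$, $(\alpha',\beta)$, $(\alpha',\beta')$ is $(\lo,\lo)$. Outside of this corner the table is nondecreasing in $\alpha$ and nonincreasing in $\beta$, so passing through the three pairs gives $\widehat g(\vect x)\leq\widehat g(\vect x')$.
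\end{proof}

On coherent tuples, $\widehat g$ does not do much more than $g$:

\begin{lemma}\label{lemCoherent}
Let $g$ be as in Lemma~\ref{lemLift} and let $\vect v_1,\dots,\vect v_m\in A^n$ be coherent. Put $\vect w=g(\vect v_1,\dots,\vect v_m)$ and $\vect u=\widehat g(\vect v_1,\dots,\vect v_m)$.
\begin{enumerate}[(a)]
\item If $\vect w=\lo^n$, then $\vect u\leq\vect v_1$.
\item If $\vect w\neq\lo^n$ and $\vect w(i)=\lo$, then $\vect u(i)=\lo$.
\item If two different places each occur at least twice in $\vect w$, then $\vect u=\vect w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha_i=\vect w(i)$ and $\beta_i$ be the values that determine $\vect u(i)$. Part~(a) follows from the first line of the table. By coherence, the bar of the $i$-th row lies above every other row, so $\beta_i\geq\vect w(j)$ for all $j\neq i$. In~(b) this gives $\beta_i\neq\lo$, whence $\vect u(i)=\lo$. In~(c) it shows that every $\beta_i$ lies above two different places. So $\beta_i=0$ and $\vect u(i)=\alpha_i$.
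\end{proof}

Three balanced operations will be present in all of our algebras. The first two are $\widehat g_1$ and $\widehat g_2$, where
\[
g_1(x,y,z)=0\wedge x\wedge(y\vee z),\qquad g_2(x,y,z)=0\wedge y\wedge z.
\]

\begin{observation}\label{obsCD}
An algebra that has $\widehat g_1$ and $\widehat g_2$ among its terms generates a congruence distributive variety.
\end{observation}
\begin{proof}
Let $d_1(x,y,z)=\widehat g_1(x,y,z)$, $d_2(x,y,z)=\widehat g_2(y,x,z)$ and $d_3(x,y,z)=\widehat g_1(z,y,x)$. Let $\nu=\widehat g$ for $g(x,z)=0\wedge x\wedge z$. Comparing the values $\alpha,\beta$ and the first arguments, we get $d_i(x,y,x)=x$ for each $i$ and
\begin{align*}
d_1(x,x,z)&=x, & d_1(x,z,z)&=\nu(x,z)=d_2(x,x,z),\\
d_3(x,z,z)&=z, & d_2(x,z,z)&=\nu(z,x)=d_3(x,x,z).
\end{align*}
Hence $x$, $d_1(x,y,z)$, $d_1(x,z,z)$, $d_2(x,y,z)$, $d_2(x,z,z)$, $d_3(x,y,z)$, $z$ is a sequence of J\'onsson terms.
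\end{proof}

The third operation is the multiplication
\[
x\cdot y=\begin{cases}
x&\text{if $x$ is a pole or $x=y$,}\\
y&\text{if $y$ is a pole and $x$ is not,}\\
\lo&\text{if $x,y$ are different members of $P$,}\\
\hi&\text{if $x,y$ are different members of $\overline P$,}\\
0&\text{otherwise.}
\end{cases}
\]
It is idempotent and commutes with the bar. Its table, in which $p,p'$ range over $P$, shows that it is also monotone:
\[
\begin{array}{c|ccccc}
\cdot & \lo & p' & 0 & \overline{p'} & \hi\\ \hline
\lo & \lo&\lo&\lo&\lo&\lo\\
p & \lo & p\wedge p' & 0&0&\hi\\
0 & \lo&0&0&0&\hi\\
\overline p & \lo&0&0&\overline p\vee\overline{p'}&\hi\\
\hi&\hi&\hi&\hi&\hi&\hi
\end{array}
\]
Longer products are to be bracketed from the left.

\begin{observation}\label{obsProduct}
Let $B=\{b_1,\dots,b_k\}$ be closed under multiplication (the list may have repetitions), and let $b=b_1\cdot b_2\cdots b_k$.
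\begin{enumerate}[(a)]
\item If $B$ contains a pole, then $b$ is a pole in $B$. If $b_1$ is a pole, then $b=b_1$.
\item If $B$ does not contain both poles, then $b$ depends only on $B$.
\end{enumerate}
\end{observation}
\begin{proof}
A product that has a pole as a factor is a pole, and once a partial product is a pole it no longer changes. This proves~(a), and also~(b) when $B$ has exactly one pole. If $B$ has no pole, then it has at most one member of $P$ and at most one member of $\overline P$. Any two different members of $B$ then multiply to $0$, so $b=0$ unless $|B|=1$.
\end{proof}

For the rest of this section, let $\algA$ be an algebra on $A$ whose basic operations are balanced and include the multiplication. Let $G_n$ be the subuniverse of $\algA^n$ generated by $\vect e_1,\dots,\vect e_n$. We say that $\algA$ \emph{reaches} $n$ if $G_n$ contains a tuple $\vect u\geq0^n$. It turns out that this notion governs totally symmetric terms.

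\begin{lemma}\label{lemReach}
The following statements hold.
\begin{enumerate}[(a)]
\item If $n\geq2$ and $\algA$ has an $n$-ary totally symmetric term, then $0^n\in G_n$.
\item If $\algA$ reaches $n$, then it has an $n$-ary term $t_n$ that takes the value $0$ on every tuple containing both poles.
\item If $\algA$ reaches every $n$, then it has totally symmetric terms of all arities.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f$ be such a term. The tuples $\vect e_j$ and $\overline{\vect e_j}$ all have the same set of entries, so $f$ takes a single value on them. This value is its own bar, so it is $0$. Hence $f(\vect e_1,\dots,\vect e_n)=0^n$.

(b) Choose $t_n$ with $t_n(\vect e_1,\dots,\vect e_n)\geq0^n$. The $j$-th row of this inequality says that $t_n(\vect e_j)\geq0$. By monotonicity, $t_n(\vect x)\geq0$ whenever $\vect x$ has an entry $\hi$. Taking bars, $t_n(\vect x)\leq0$ whenever $\vect x$ has an entry $\lo$.

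(c) Fix $n$ and let $w_1,\dots,w_k$ be all the $n$-ary terms of $(A;\cdot)$. Put
\[
v_i=w_i\cdot w_1\cdot w_2\cdots w_k\qquad\text{and}\qquad f=t_k(v_1,\dots,v_k).
\]
For $\vect x\in A^n$, the set $B=\{w_1(\vect x),\dots,w_k(\vect x)\}$ is the closure of the set of entries of $\vect x$ under multiplication. It is enough to show that $f(\vect x)$ depends only on $B$. We use Observation~\ref{obsProduct}. If $B$ does not contain both poles, then all $v_i(\vect x)$ are equal to one element that depends only on $B$, and $f(\vect x)$ is this element by idempotence. If $B$ contains both poles, then both occur among the $v_i(\vect x)$, and $f(\vect x)=0$.
\end{proof}

Symmetric terms are much easier to come by.

\begin{lemma}\label{lemSymmetric}
If $\algA$ reaches $2$, then $\algA$ has symmetric terms of all arities.
\end{lemma}
\begin{proof}
Identify $\lo,0,\hi$ with $-1,0,1$. We first show that for each $m\geq2$ there is a term $\sigma_m$ that computes the sign of $x_1+\dots+x_m$ on $\{\lo,0,\hi\}$. For $m=2$ this is Kun's operation, and we can take $\sigma_2(x,y)=t_2(x\cdot y,y\cdot x)$. That it generates the other $\sigma_m$ is known~\cite{Brady19}; we include the short argument. Given $\sigma_{m-1}$, let
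\[
x_i'=\sigma_2\bigl(x_i,\sigma_{m-1}(x_1,\dots,x_{i-1},x_{i+1},\dots,x_m)\bigr).
\]
If the sum of the $x_i$ is zero, then all $x_i'$ are $0$. If it is positive, then all $x_i'$ lie in $\{0,\hi\}$ and at least one is $\hi$. The negative case is dual. So $\sigma_m=x_1'\cdot x_2'\cdots x_m'$ works.

Now fix $n\geq2$. The symmetric group $S_n$ acts on $A^n$, and hence on the algebra $\algA^{A^n}$. The $n$-ary terms form an $S_n$-invariant subuniverse of this algebra. Let $E$ be a minimal nonempty $S_n$-invariant subuniverse contained in it, and let $O\subseteq A^n$ be an orbit. By invariance, the projections of $E$ to the coordinates in $O$ are all equal to one subuniverse $B$ of $\algA$.

Let $\vect u$ be the product of all members of $E$, in any order. If $B$ does not contain both poles, then $\vect u$ is constant on $O$ by Observation~\ref{obsProduct}. Otherwise all entries of $\vect u$ on $O$ are poles, and $\sigma_{n!}$ applied to the $n!$ translates of $\vect u$ gives a tuple that is constant on $O$. In either case some member of $E$ has a constant value $b$ on $O$. By idempotence, the members of $E$ with this property form an invariant subuniverse, which must be all of $E$. As $O$ was arbitrary, every member of $E$ is a symmetric term.
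\end{proof}

\section{Totally symmetric terms and counter machines}

We think of a tuple in $P^n$ as a distribution of $n$ tokens among the four places. The places $\pa,\pb$ hold the counters, $\pc$ holds the state, and $\ps$ is a store of spare tokens. Formally, $\vect v\in P^n$ \emph{encodes} the configuration $(q,m_\pa,m_\pb)$ if it has exactly $q$ entries $\pc$, exactly $m_\pa$ entries $\pa$, and exactly $m_\pb$ entries $\pb$.

\begin{definition}\label{defRule}
A \emph{rule} with $k\geq1$ pointers is a sequence $\rho=(S_0,S_1,\dots,S_k)$ of subsets of $H\times H$. We say that $\rho$ \emph{transforms} $\vect v\in H^n$ into $\vect v'\in H^n$ if there are distinct $j_1,\dots,j_k\in[n]$ such that $(\vect v(j_i),\vect v'(j_i))\in S_i$ for each $i\in[k]$, and $(\vect v(j),\vect v'(j))\in S_0$ for every other $j$.
\end{definition}

A counter machine $M$ with states $2,\dots,K$ has the following rules.
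\begin{enumerate}[(1)]
\item The \emph{starting rule} has two pointers, with $S_1=S_2=\{(\lo,\pc)\}$ and $S_0=\{(\lo,\ps)\}$.
\item There is a \emph{step rule} for each way in which an instruction of $M$ leads from a state $q$ to a state $q'$. Let $r$ be the counter that the instruction uses. The rule has $q$ pointers with the set $\{(\pc,\ps)\}$ and $q'$ pointers with the set $\{(\ps,\pc)\}$. An addition has one more pointer, with the set $\{(\ps,r)\}$, and a subtraction has one more pointer, with the set $\{(r,\ps)\}$. In these two cases $S_0=\{(p,p)\colon p\in P\setminus\{\pc\}\}$. For the branch in which $r$ is zero there is no further pointer, and $S_0=\{(p,p)\colon p\in P\setminus\{\pc,r\}\}$.
\item For each $k\in[K]$ there is a \emph{finishing rule} with $k$ pointers, in which $S_1=\dots=S_k=P\times\{0\}$ and $S_0=(P\setminus\{\ps\})\times\{0\}$.
\end{enumerate}
In every rule of $M$, each $S_i$ is the graph of a partial function.

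\begin{observation}\label{obsRules}
Let $n\geq2$ and let $\vect v\in P^n$ encode a configuration $C$ of $M$.
\begin{enumerate}[(a)]
\item The starting rule transforms $\lo^n$ into precisely the encodings of $(2,0,0)$.
\item If a step rule transforms $\vect v$ into $\vect v'$, then $\vect v'$ encodes the successor of $C$. If $C$ has a successor and $\vect v$ has more than $K$ entries $\ps$, then some step rule transforms $\vect v$.
\item Some finishing rule transforms $\vect v$ if and only if $\vect v$ has at most $K$ entries $\ps$. The result is then $0^n$.
\end{enumerate}
\end{observation}
\begin{proof}
Part~(a) is immediate. A step rule from $q$ to $q'$ requires exactly $q$ tokens in $\pc$, because it points at $q$ of them and allows no others. It also requires the counter to be positive for a subtraction and empty for a zero branch. Apart from this it needs only $q'$ or $q'+1$ tokens in the store, and $q'\leq K$. This gives~(b). A finishing rule must point at every token in the store, and may point at others. For~(c) we can therefore use $k=\min(K,n)$.
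\end{proof}

We now turn a rule $\rho=(S_0,\dots,S_k)$ into an operation in the variables $x,y_1,\dots,y_k,z_1,\dots,z_k$, taken in this order. The variable $x$ is the current position of a token. The variable $z_i$ is the $i$-th pointer, and $y_i$ is a certificate that the token is not the one pointed at by $z_i$. For given values of the variables, we say that
\begin{itemize}
\item \emph{role $0$ is available} if $y_l\geq0$ for all $l\in[k]$;
\item \emph{role $i\in[k]$ is available} if $z_i=\hi$ and $y_l\geq0$ for all $l\neq i$.
\end{itemize}
With the convention that the empty join is $\lo$, we put
\begin{align*}
h_\rho&=\bigvee\{p'\colon (p,p')\in S_i\text{ for some available role $i$ and some }p\leq x\},\\
g_\rho&=h_\rho\vee(0\wedge x\wedge y_1\wedge\dots\wedge y_k\wedge z_1\wedge\dots\wedge z_k).
\end{align*}
We will refer to the expression in the last pair of parentheses as the \emph{meet term}. The map $g_\rho$ is monotone and takes values in $H$. Suppose that all variables have the same value $a$. If $a\geq0$, then $g_\rho=0$. If $a<0$, then no role is available and $g_\rho=a$. So Lemma~\ref{lemLift} applies to $g_\rho$.

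\begin{definition}
The algebra $\algA_M$ has the universe $A$. Its basic operations are the multiplication, $\widehat g_1$, $\widehat g_2$, and $\widehat g_\rho$ for each rule $\rho$ of $M$.
\end{definition}

All these operations are balanced, so the results of Section~\ref{secBalanced} apply to $\algA_M$.

\begin{lemma}\label{lemUnbounded}
The algebra $\algA_M$ reaches every $n\leq K$. If the run of $M$ is unbounded, then $\algA_M$ reaches every $n$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=1$ take $\vect e_1$. Let $n\geq2$ and let $t$ be a term witnessing that $\algA_M$ reaches $n-1$. Applying $t$ to all unit tuples of $A^n$ except $\vect e_j$, we get a tuple $\vect c_j\in G_n$ with $\vect c_j(i)\geq0$ for all $i\neq j$.

Suppose that a rule $\rho$ of $M$ transforms $\vect v$ into $\vect v'$, using the indices $j_1,\dots,j_k$, and that $\vect x\in G_n$ satisfies $\vect x\geq\vect v$. Consider
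\[
\vect x'=\widehat g_\rho(\vect x,\vect c_{j_1},\dots,\vect c_{j_k},\vect e_{j_1},\dots,\vect e_{j_k})\in G_n .
\]
Since the indices are distinct, role $i$ is available in row $j_i$, and role $0$ is available in all other rows. As $\widehat g_\rho\geq g_\rho\geq h_\rho$, we get $\vect x'\geq\vect v'$. Thus the set of tuples in $H^n$ that lie below some member of $G_n$ is closed under the rules of $M$.

This set contains $\lo^n$, and so it contains an encoding of $(2,0,0)$. If $n\leq K$, this encoding has at most $K$ tokens in the store. If the run is unbounded, then by Observation~\ref{obsRules}(b) we can follow it for as long as the store has more than $K$ tokens. This cannot go on forever, because $n$ tokens encode only finitely many configurations. In both cases a finishing rule eventually applies and yields $0^n$.
\end{proof}

For the converse we construct a compatible relation that contains the unit tuples and misses $0^N$.

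\begin{lemma}\label{lemBounded}
Assume that the run of $M$ is bounded. Let $L$ be the maximum of $q+m_\pa+m_\pb$ over its configurations, and let $N=L+K+1$. Call a tuple in $P^N$ a \emph{snapshot} if it encodes a configuration of the run. Then
\[
R=\{\vect u\in A^N\colon \vect u\text{ is coherent and has an entry }\lo\}\cup\{\text{snapshots}\}
\]
is compatible with $\algA_M$.
\end{lemma}
\begin{proof}
We start with three remarks. First, all members of $R$ are coherent, so a basic operation applied to members of $R$ gives a coherent tuple. Second, a tuple strictly below a snapshot has an entry $\lo$, and a tuple below a coherent tuple is coherent. Hence $R$ is closed downwards. Third, a snapshot has at least two entries $\pc$ and more than $K\geq2$ entries $\ps$.

Let $\vect v,\vect v'\in R$ and suppose that $\vect v\cdot\vect v'$ has no entry $\lo$. Since $\lo\cdot y=\lo$, the tuple $\vect v$ is a snapshot. For $p,p'\in P$ we have $p\cdot\lo=\lo$ and $p\cdot p'=p\wedge p'$. So $\vect v'$ is a snapshot too, and $\vect v'=\vect v$. Thus $R$ is closed under multiplication.

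Each of the other basic operations has the form $\widehat g$. Take arguments from $R$, and let $\vect w$ and $\vect u$ be the results of applying $g$ and $\widehat g$ to them. If $\vect w$ has an entry $\lo$, then $\vect u\in R$ by parts~(a) and~(b) of Lemma~\ref{lemCoherent}. If $\vect w$ is a snapshot, then $\vect u=\vect w$ by part~(c). We may therefore assume that
\begin{equation}\label{eqFull}
\vect w(j)\neq\lo\quad\text{for all }j\in[N],
\end{equation}
and our task is to show that $\vect w$ is a snapshot. By~\eqref{eqFull}, this is true whenever $\vect w$ lies below a member of $R$. That takes care of $g_1$ and $g_2$, which lie below one of their arguments.

So let $g=g_\rho$, where $\rho$ has $k$ pointers, and denote the arguments by $\vect x,\vect y_1,\dots,\vect y_k,\vect z_1,\dots,\vect z_k\in R$.

Assume first that some $\vect z_i$ has no entry $\hi$. Then role $i$ is not available in any row. Every other role requires $y_i\geq0$, and the meet term is at most $y_i$. So~\eqref{eqFull} implies that $\vect y_i$ has no entry $\lo$, which makes it a snapshot. But then no entry of $\vect y_i$ is at least $0$, and no role is available in any row. Hence $\vect w\leq\vect y_i$, and we are done.

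Otherwise coherence gives $\vect z_i=\vect e_{j_i}$ for some $j_1,\dots,j_k\in[N]$. Fix $i\in[k]$. In a row $j\neq j_i$ the meet term is $\lo$ and role $i$ is not available. By~\eqref{eqFull} some other role is available, so $\vect y_i(j)\geq0$. It follows that $\vect y_i$ is not a snapshot. Being in $R$, it has an entry $\lo$, and this entry can only be in row $j_i$. We have shown that
\[
\vect y_i(j_i)=\lo\qquad\text{and}\qquad\vect y_i(j)\geq0\ \text{ for all }j\neq j_i .
\]
In particular, the meet term is $\lo$ in all rows. In row $j_i$ no role other than $i$ is available, so by~\eqref{eqFull} role $i$ is. This means that $\vect y_l(j_i)\geq0$ for all $l\neq i$, and hence $j_l\neq j_i$. We conclude that $j_1,\dots,j_k$ are distinct, that $i$ is the only role available in row $j_i$, and that $0$ is the only role available in each remaining row.

If $\rho$ is the starting rule, it follows that $\vect w$ encodes $(2,0,0)$. For the other rules, the first component of every pair in $S_0,\dots,S_k$ is a place. By~\eqref{eqFull}, the tuple $\vect x$ then has no entry $\lo$, so it is a snapshot. For $p\in P$ the condition $p\leq\vect x(j)$ now means $p=\vect x(j)$. Since each $S_i$ is the graph of a partial function, we see that $\rho$ transforms $\vect x$ into $\vect w$. The snapshot $\vect x$ has more than $K$ entries $\ps$, so $\rho$ is not a finishing rule by Observation~\ref{obsRules}(c). Therefore $\rho$ is a step rule, and $\vect w$ encodes the next configuration of the run by Observation~\ref{obsRules}(b).
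\end{proof}

\begin{theorem}\label{thmMachine}
For every counter machine $M$, the algebra $\algA_M$ is idempotent, generates a congruence distributive variety, and has symmetric terms of all arities. It has totally symmetric terms of all arities if and only if the run of $M$ is unbounded.
\end{theorem}
\begin{proof}
Balanced operations are idempotent, and congruence distributivity is Observation~\ref{obsCD}. Since $K\geq2$, the algebra reaches $2$ by Lemma~\ref{lemUnbounded}, so Lemma~\ref{lemSymmetric} provides the symmetric terms.

If the run is unbounded, then Lemmas~\ref{lemUnbounded} and~\ref{lemReach}(c) give totally symmetric terms of all arities. If it is bounded, take $N$ and $R$ from Lemma~\ref{lemBounded}. The unit tuples lie in $R$, so $G_N\subseteq R$, while $0^N\notin R$. By Lemma~\ref{lemReach}(a), there is no totally symmetric term of arity $N$.
\end{proof}

\section{Undecidability in the idempotent case}\label{secUndec}

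We can now prove our main result.

\begin{theorem}\label{thmMain}
The problem of deciding whether a finite algebra, given by the tables of its basic operations, has totally symmetric terms of all arities is $\Pi^0_1$-complete, and hence undecidable. It remains so for idempotent algebras on a fixed eleven-element set that generate congruence distributive varieties and have symmetric terms of all arities.
\end{theorem}
\begin{proof}
For each $n$ we can compute all $n$-ary terms of a finite algebra and look for a totally symmetric one, so the problem is in $\Pi^0_1$. The tables of $\algA_M$ are computable from $M$. By Proposition~\ref{propMinsky} and Theorem~\ref{thmMachine}, the complement of the halting problem reduces to our problem, and the reduction produces only algebras of the required kind.
\end{proof}

\begin{corollary}\label{corBound}
There is no computable function $F$ such that every eleven-element idempotent algebra with basic operations of arity at most $m$ and a totally symmetric term of arity $F(m)$ has totally symmetric terms of all arities.
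\end{corollary}
\begin{proof}
Testing the single arity $F(m)$ would decide the problem of Theorem~\ref{thmMain}.
\end{proof}

The basic linear programming relaxation solves $\operatorname{CSP}(\Gamma)$ when $\Gamma$ is preserved by symmetric operations of all arities~\cite{KOTYZ}. Together with Observation~\ref{obsWidth}, this gives the following.

\begin{corollary}\label{corCSP}
No algorithm decides, for a given eleven-element idempotent algebra $\algA$, whether arc consistency solves $\operatorname{CSP}(\Gamma)$ for all finite sets $\Gamma$ of relations compatible with $\algA$. This is so even under the promise that the basic linear programming relaxation solves all these problems.
\end{corollary}

\begin{remark}
One basic operation is enough. If $f$ and $g$ are idempotent, of arities $k$ and $l$, then
\[
f\bigl(g(x_{11},\dots,x_{1l}),\dots,g(x_{k1},\dots,x_{kl})\bigr)
\]
generates the same clone as $f$ and $g$ together. Repeating this, we can merge all the operations of $\algA_M$ into one.

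The problem is also undecidable for idempotent algebras on any fixed set with more than eleven elements. To see this, adjoin a new element that every basic operation returns as soon as it is among the arguments. The old algebra is a subalgebra of the new one. Moreover, an idempotent totally symmetric term of the old algebra depends on all of its variables, so it stays totally symmetric. We can add as many elements as we like in this way.
\end{remark}

\section{Deciding totally symmetric terms in the presence of a cube term}\label{secCube}

Cube terms and congruence distributivity are two familiar strengthenings of congruence modularity. We have seen that the second does not make our problem decidable. The first does, as one can see by combining known results.

\begin{proposition}\label{propCube}
Let $\algA$ be a finite idempotent algebra with at least two elements and a cube term of dimension $k\geq3$. If $\algA$ has a totally symmetric term of arity $(k-1)|A|$, then it has totally symmetric terms of all arities.
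\end{proposition}
\begin{proof}
Let $f$ be such a term. Its arity is at least four, so by identifying variables we get the terms $v,w$ of Theorem~\ref{thmKnown}(a). A modular meet semidistributive lattice is distributive. By parts~(a) and~(b) of Theorem~\ref{thmKnown}, the algebra therefore has a $k$-ary near unanimity term.

The arity of $f$ is at least $|A|$, so $f$ assigns a value $s(B)$ to each nonempty set $B\subseteq A$. For any $n$, put $f_n(x_1,\dots,x_n)=s(\{x_1,\dots,x_n\})$. Let $\vect r_1,\dots,\vect r_n$ lie in a subuniverse $S$ of $\algA^{k-1}$. As in~\cite{FV,DP}, we can select $(k-1)|A|$ of these tuples, with repetitions allowed, so that each coordinate keeps its set of values. Applying $f$ to the selected tuples gives $f_n(\vect r_1,\dots,\vect r_n)\in S$. By Theorem~\ref{thmKnown}(c), $f_n$ is a term.
\end{proof}

\begin{corollary}\label{corCube}
Let $\algA$ be a finite idempotent algebra with a cube term and basic operations of arity at most $m$. Then $\algA$ has totally symmetric terms of all arities if and only if it has one of arity $m|A|^4$. In particular, the problem is decidable for such algebras.
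\end{corollary}
\begin{proof}
The case $|A|=1$ is trivial. Otherwise Theorem~\ref{thmKnown}(d) lets us apply Proposition~\ref{propCube} with $k=m|A|^3$.
\end{proof}

\section*{Conclusions}

Width one can be recognized from a finite set of relations, but not from a finite set of operations, even idempotent ones on a fixed universe. Two questions are left open.

The first concerns the size of the universe. On two elements the problem is decidable, because a commutative binary operation generates a constant or a semilattice operation. We do not know what happens for universes with three to ten elements, and we have no reason to believe that eleven is optimal.

The second asks which other assumptions restore decidability. Our algebras have a nontrivial compatible partial order, so their varieties are not congruence $n$-permutable for any $n$. They are also not conservative. We do not know whether totally symmetric terms of all arities can be recognized for algebras in congruence $n$-permutable varieties, or for conservative algebras.

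\end{document}
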